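\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lev}{\mathcal L_J\rho}
\newcommand{\bz}{{\bar\zeta}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
Let $D$ be a smooth relatively compact pseudoconvex domain of finite type in an almost complex manifold of any dimension. Assume that its Levi form has corank at most one and that $D$ contains no entire curve. We determine the Kobayashi metric of $D$ up to multiplicative constants, and deduce that $D$ is complete and Gromov hyperbolic. The estimate involves a Lie bracket that is absent from the formula known in $\C^n$. The proof uses no plurisubharmonic peak function, and we show that such functions need not exist in real dimension six.
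\end{abstract}

\title[Almost complex domains of finite type]{The Kobayashi metric and Gromov hyperbolicity of almost complex domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The large scale geometry of the Kobayashi distance is governed by the way in which the Kobayashi metric blows up at the boundary. Z.M.Balogh and M.Bonk \cite{BB} used this to prove that strictly pseudoconvex domains in $\C^n$ are Gromov hyperbolic. The weakly pseudoconvex case is also well developed in $\C^n$. The size of the metric near a point of finite type was found by D.Catlin \cite{Ca} in $\C^2$, and by S.Cho \cite{Cho} when the Levi form has corank one. The corresponding domains are Gromov hyperbolic by M.Fiacchi \cite{Fi} and B.Zhang \cite{Zh}. Recently A.Edigarian proved that all smoothly bounded pseudoconvex domains of finite type in $\C^n$ are complete \cite{E1}, and that Gromov hyperbolicity can fail in corank two \cite{E2}.

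Much less is known for nonintegrable structures. Strictly pseudoconvex points were studied by H.Gaussier and A.Sukhov \cite{GS} and by S.Ivashkovich and J.-P.Rosay \cite{IR}. Gromov hyperbolicity in the strictly pseudoconvex case is due to F.Bertrand \cite{B1} in real dimension four; see L.Blanc-Centi \cite{BC} and F.Bertrand and H.Gaussier \cite{BG} for higher dimensions. Points of finite type were considered by F.Bertrand in real dimension four, for domains with a plurisubharmonic defining function. In \cite{B2} he constructed plurisubharmonic peak functions, and obtained sharp estimates when the type is at most four or the approach is nontangential. He continued the study of arbitrary finite type in \cite{B3}, and we claim no priority for completeness or for infinitesimal estimates on the four dimensional domains treated there. To our knowledge, neither the Gromov hyperbolicity of weakly pseudoconvex almost complex domains of finite type, nor the size of their metric in real dimension greater than four, has been established. We settle both questions in corank at most one.

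Let $(M,J)$ have real dimension $2n\ge4$, let $D=\{\rho<0\}$ and put $\delta=|\rho|$. We call $p_0\in\partial D$ \emph{admissible} if $\partial D$ is smooth and pseudoconvex near $p_0$, has finite type at $p_0$, and has Levi corank at most one at $p_0$. Near such a point a tangent vector has three components: $a\in\C$ along a possibly degenerate complex tangential field $L$, $b\in\C^{n-2}$ along the strictly pseudoconvex directions, and $c=\partial\rho$ in the normal direction. Let $\lambda$ be one quarter of the Levi form of $L$, and let $\mu=\frac i2\,b([L,JL])$. Denote by $\lambda_k$ and $\mu_k$ the sizes of their $k$-th derivatives along $L$; precise definitions are in Section 1. If $m$ is the type of $p_0$, we set
\begin{equation}\label{tau}
\frac1{\tau(x,\delta)}:=\sum_{k=0}^{m}\left[\left(\frac{\lambda_k(x)}{\delta}\right)^{\frac1{k+2}}+\left(\frac{\mu_k(x)}{\delta^{1/2}}\right)^{\frac1{k+2}}\right],\qquad \tau(q):=\tau(q,\delta(q)).
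\end{equation}

\begin{thA}
Let $p_0$ be an admissible boundary point of type $m$ of a domain $D\subset(M,J)$. Assume that
\begin{equation}\label{H}
K_{(D,J)}(q,v)\gtrsim\|v\|\quad\text{for $q\in D$ near $p_0$.}
\end{equation}
Then $\delta^{1/2}\lesssim\tau(x,\delta)\lesssim\delta^{1/m}$ for $x$ near $p_0$ and $0<\delta\le1$. Moreover, for all $q\in D$ near $p_0$ and all $v\in T_qM$,
\begin{equation}\label{main}
K_{(D,J)}(q,v)\asymp F(q,v):=\frac{|a(v)|}{\tau(q)}+\frac{|b(v)|}{\delta(q)^{1/2}}+\frac{|c(v)|}{\delta(q)}.
\end{equation}
\end{thA}

Condition \eqref{H} always holds if $D$ is replaced by its intersection with a small neighborhood of $p_0$ \cite{GS}. For a relatively compact domain with admissible boundary, we shall see that it follows from the absence of entire curves, that is, of nonconstant $J$-holomorphic maps from $\C$. This leads to:

\begin{thB}
Let $D$ be a relatively compact domain in an almost complex manifold $(M,J)$. Assume that all boundary points are admissible and that $D$ contains no entire curve.
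\begin{enumerate}
\item The metric space $(D,d_{(D,J)})$ is complete and Gromov hyperbolic, and its Gromov compactification is $\overline D$.
\item Every biholomorphism between two such domains extends to a homeomorphism of the closures which is H\"older continuous together with its inverse.
\end{enumerate}
\end{thB}

No plurisubharmonic function is assumed to exist, and $\partial D$ may be disconnected. Entire curves must be excluded for $d_{(D,J)}$ to be a distance. The corank condition is automatic in real dimension four, and by \cite{E2} it cannot be relaxed to corank two in (1).

In $\C^n$, the weights of \cite{Ca,Cho} involve the Levi form only, and points of finite type have plurisubharmonic peak functions \cite{Ca2,Si}. Both facts fail here.

\begin{thC}
There is an almost complex structure on $\R^6$ for which a half-space is pseudoconvex, of type four and of Levi corank exactly one at every boundary point, with $\lambda\equiv0$ and $\mu\equiv1$. No boundary point has a local plurisubharmonic peak function.
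\end{thC}

Our starting point is the method of \cite{B1}. There the domain and the structure are described on small anisotropic boxes, up to errors that are powers of $\delta$. Lengths of paths replace holomorphic peak functions in the localization, and the upper estimate comes from deforming discs with the Cauchy--Green operator. We apply this method to the first order system satisfied by the derivative of a disc, so that no convergence of the rescaled structures is needed. Pseudoconvexity makes $\sqrt\lambda$ Lipschitz on the boundary, and this is what allows us to rescale the system at every type. The use of a reparametrization lemma and of Liouville's theorem for the lower estimate is an idea of F.Berteloot \cite{Be} in $\C^2$. Our coordinates are exponential coordinates in the spirit of \cite{NSW}.

Section 1 contains the definitions and the system satisfied by discs. Theorem B is derived from Theorem A in Section 2. Theorem A is proved in Section 3, and Theorem C in Section 4.

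\section{Preliminaries}

All manifolds and structures are $\mathcal C^\infty$, and $\|\cdot\|$ is a fixed Riemannian norm. We write $\Delta_r=\{\zeta\in\C:|\zeta|<r\}$ and $\Delta=\Delta_1$. The notation $A\lesssim B$ means $A\le CB$ with a uniform constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\subsection{Pseudoholomorphic discs and Levi geometry}

We regard $TM$ as a complex vector bundle, with $zv=(\re z)v+(\im z)Jv$. For a map $u$ of the variable $\zeta=\zeta_1+i\zeta_2$, we put $u'=\partial u/\partial\zeta_1$. The map is $J$-holomorphic if $\partial u/\partial\zeta_2=Ju'$. By \cite[Proposition 1.1]{IR}, there is a germ of $J$-holomorphic disc for which $u(0)$ and any finite number of the derivatives $\partial^ku/\partial\zeta_1^k(0)$ take prescribed values.

A complex valued $1$-form $\omega$ is of type $(1,0)$ if $\omega(Jv)=i\omega(v)$. For such a form, set
$$\mathcal B_\omega(v):=\frac1{2i}\,d\omega(v,Jv).$$
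This quadratic form is invariant under $J$, so it is the restriction to the diagonal of a sesquilinear form. If $u$ is $J$-holomorphic, then $u^*\omega=\omega(u')\,d\zeta$, and exterior differentiation gives
\begin{equation}\label{CR}
\partial_\bz\big(\omega(u')\big)=\mathcal B_\omega(u').
\end{equation}

Let $d^c_J\rho=-d\rho\circ J$. The form $\partial\rho:=\frac12(d\rho+i\,d^c_J\rho)$ is of type $(1,0)$, and $\partial_\zeta(\rho\circ u)=\partial\rho(u')$. The \emph{Levi form} is the Hermitian form
$$\Lev(v):=dd^c_J\rho(v,Jv)=4\mathcal B_{\partial\rho}(v).$$

\begin{defi}
Let $\rho$ be a smooth defining function of $D$, and let $H=\ker\partial\rho$.
\begin{enumerate}
\item The boundary is \emph{pseudoconvex} if $\Lev\ge0$ on $H|_{\partial D}$. Its \emph{Levi corank} at $p$ is the complex dimension of the kernel of $\Lev|_{H_p}$.
\item The \emph{type} of $p\in\partial D$ is the supremum of the vanishing orders of $\rho\circ u$ at $0$, over all $J$-holomorphic germs with $u(0)=p$ and $u'(0)\ne0$.
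\end{enumerate}
\end{defi}

The type is at least $2$. Since only regular discs are used, points of finite D'Angelo type have finite type in this sense.

\subsection{Splitting of the tangent bundle}

Let $p_0$ be admissible. Near $p_0$, choose a complex subbundle of $H$ of rank $n-2$ on which $\Lev$ is positive definite. Let $L_2,\dots,L_{n-1}$ be a frame of it which is orthonormal for $\frac14\Lev$. Let $L$ be a nonvanishing section of its Levi-orthogonal complement in $H$, and choose $L_n$ with $\partial\rho(L_n)=1$. The decomposition
$$v=a(v)L+\sum_{j=2}^{n-1}b_j(v)L_j+c(v)L_n$$
defines $(1,0)$-forms $a$, $b=(b_j)$ and $c=\partial\rho$. We set
$$\lambda:=\mathcal B_c(L)=\tfrac14\Lev(L),\qquad \mu:=\mathcal B_b(L)=\tfrac i2\,b([L,JL]).$$
If $n=2$, then $b$ and $\mu$ are absent. Viewing $zL$ as a real vector field, we put
$$\lambda_k(x):=\max_{|z|=1}|(zL)^k\lambda(x)|,\qquad \mu_k(x):=\max_{|z|=1}|(zL)^k\mu(x)|.$$
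These functions are Lipschitz.

Along a $J$-holomorphic disc $u$, we write $f=(a,b,c)$ for the components of $u'$. By \eqref{CR} they satisfy
\begin{equation}\label{sys}
\left\{\begin{aligned}
a_\bz&=O(|f|^2),\\
b_\bz&=\mu(u)|a|^2+O\big(|f|(|b|+|c|)\big),\\
c_\bz&=\lambda(u)|a|^2+|b|^2+O(|f||c|),
\end{aligned}\right.
\qquad\qquad (\rho\circ u)_\zeta=c.
\end{equation}

Let $\pi$ be a smooth retraction onto $\partial D$. By pseudoconvexity $g=\lambda\circ\pi$ is nonnegative, so $|dg|\lesssim\sqrt g$ near $p_0$ by Glaeser's inequality. Also $\lambda-g=O(|\rho|)$. Hence, for $x,x'$ near $p_0$ and $r=\operatorname{dist}(x,x')$,
\begin{equation}\label{pos}
\lambda(x)\ge-C|\rho(x)|,\qquad
|\lambda(x')-\lambda(x)|\lesssim|\lambda(x)|^{1/2}r+r^2+|\rho(x)|+|\rho(x')|.
\end{equation}

\subsection{The Kobayashi metric}

The number $K_{(D,J)}(q,v)$ is the infimum of $1/r$ over all $J$-holomorphic maps $u:\Delta_r\to D$ with $u(0)=q$ and $u'(0)=v$. It is upper semicontinuous, and its integrated form is the Kobayashi pseudodistance $d_{(D,J)}$ \cite{Kr}. In particular $K_{(D,J)}(q,v)\lesssim\|v\|$ when $q$ stays in a compact subset of $D$.

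We shall use Brody's lemma in the following form (see \cite{KO}). If $D$ is relatively compact and the infimum of $K_{(D,J)}$ over unit vectors is zero, then there is an entire curve in $\overline D$.

\section{Gromov hyperbolicity}

In this section we assume Theorem A and prove Theorem B. The domain $D$ is as in Theorem B, and $K=K_{(D,J)}$.

\subsection{Hyperbolic metric spaces}

In a metric space with base point $o$, put
$$(x|x')_o=\tfrac12\big(d(x,o)+d(x',o)-d(x,x')\big).$$
The space is \emph{Gromov hyperbolic} if there is a constant $C$ such that
$$(x|x'')_o\ge\min\{(x|x')_o,(x'|x'')_o\}-C$$
for all $x,x',x''$. Its Gromov boundary consists of the sequences with $(x_i|x_j)_o\to\infty$, two sequences being identified when $(x_i|x'_j)_o\to\infty$. A bi-Lipschitz homeomorphism between proper geodesic spaces preserves hyperbolicity, and then extends to a homeomorphism of the Gromov compactifications \cite[Chapter III.H]{BH}.

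\subsection{Domains of finite type}

We first check \eqref{H}.

\begin{lem}\label{brody}
We have $K(q,v)\gtrsim\|v\|$ on $D$.
\end{lem}

\begin{proof}
Otherwise there is an entire curve $u$ in $\overline D$. Put $g=\rho\circ u\le0$. Near a zero of $g$, \eqref{sys} and \eqref{pos} give $\Delta g\ge Cg-C|\nabla g|$. By Hopf's strong maximum principle, $g$ vanishes near that zero. So either $g<0$ on $\C$ or $g\equiv0$. The first case is excluded by assumption. In the second, the image of any point where $u'\neq0$ has infinite type.
\end{proof}

Choose a vector field $\nu$ near $\partial D$ with $d\rho(\nu)=1$. For small $\delta_0$, its flow identifies the collar $\{0<\delta\le\delta_0\}$ with $\partial D\times[0,\infty)$. We write $q=(p,t)$, where $\delta(q)=\delta_0e^{-t}$, and $\xi=dp(v)\in T_p\partial D$.

The fact that exponential expansion near the boundary implies hyperbolicity is due to T.Wang and A.Zimmer \cite{WZ}. It was combined with Cho's estimate in \cite{GW}, by a computation like the one in the next lemma. We include a direct proof, which also estimates the distance.

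\begin{lem}\label{collar}
If $\delta_0$ is small, there are $\kappa>0$ and a continuous family $(N_t)_{t\ge0}$ of continuous norms on $T\partial D$ such that $K(q,v)\asymp|dt(v)|+N_t(\xi)$ on the collar, and
\begin{equation}\label{exp}
e^{\kappa s}N_t\le N_{t+s}\le e^sN_t\qquad(s,t\ge0).
\end{equation}
\end{lem}

\begin{proof}
Near a boundary point of type $m$, put
$$N_t(\xi)=\frac{|a(\xi)|}{\tau(p,\delta)}+\frac{|b(\xi)|}{\delta^{1/2}}+\frac{|c(\xi)|}{\delta},\qquad\delta=\delta_0e^{-t}.$$
All the powers of $1/\delta$ in this expression lie between $1/(2m+4)$ and $1$. This gives \eqref{exp}.

Write $v=\tilde\xi+dt(v)\,\delta\nu$, where $\tilde\xi$ is tangent to a level set of $\rho$. The components of $\tilde\xi$ and of $\xi$ differ by $O(\delta\|\xi\|)$. Since $\lambda_k$ and $\mu_k$ are Lipschitz, we also have $|1/\tau(q,\delta)-1/\tau(p,\delta)|\lesssim1$. Thus
$$|F(q,\tilde\xi)-N_t(\xi)|\lesssim\|\xi\|\lesssim\delta^{1/m}N_t(\xi),$$
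and $F(q,\tilde\xi)\asymp N_t(\xi)$ for small $\delta$. Next, $F(q,\delta\nu)\lesssim1$ and $F(q,v)\ge|\re c(v)|/\delta=|dt(v)|/2$. The triangle inequality now gives $F(q,v)\asymp|dt(v)|+N_t(\xi)$, and Theorem A applies by Lemma \ref{brody}.

Finally, cover $\partial D$ by finitely many such neighborhoods and patch the norms with a partition of unity independent of $t$. Both conclusions are preserved.
\end{proof}

Extend $|dt|+N_t$ to a continuous norm $G$ on $TD$, and let $d_G$ be its length distance. Then $K\asymp G$ on all of $D$. Set $t=0$ outside the collar. The function $t$ is proper and $1$-Lipschitz for $d_G$. Hence $d_G$ and $d_{(D,J)}$ are bi-Lipschitz equivalent proper length metrics. In particular they are complete and geodesic.

Let $d_s$ be the length distance of $N_s$ on $\partial D$, with value $+\infty$ between different components. For $x=(p,t)$ and $x'=(p',t')$, put
$$h(x,x'):=\sup\{s\in[0,\min(t,t')]:\ d_s(p,p')\le1\}.$$
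We set $h=0$ if this set is empty or if one of the points lies outside the collar.

\begin{prop}\label{dist}
For all $x,x'\in D$, we have $d_G(x,x')=t+t'-2h(x,x')+O(1)$.
\end{prop}

\begin{proof}
Write $h=h(x,x')$. If $h>0$, then $d_h(p,p')\le1$ by \eqref{exp}. Move from $x$ to the level $h$, then along that level, then to $x'$. This gives $d_G(x,x')\le t+t'-2h+1$. If $h=0$, pass instead through the compact set $\{t=0\}$.

Conversely, consider a path from $x$ to $x'$, and let $s_0$ be the minimum of $t$ on it. The variation of $t$ along the path is at least $t+t'-2s_0$, which suffices if $s_0\le h$. If $s_0>h$, the path lies in the collar and $d_s(p,p')>1$ for $h<s\le s_0$. By \eqref{exp}, the term $N_t$ contributes to the length at least
$$d_{s_0}(p,p')\ge e^{\kappa(s_0-h)}\ge2(s_0-h)-C.$$
Adding the two contributions proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem B]
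(1) Fix $o\in\{t=0\}$. By Proposition \ref{dist}, the Gromov product of $d_G$ is $h+O(1)$. Let $s=\min\{h(x,x'),h(x',x'')\}$. If $s>0$, then $d_s(p,p'')\le2$. So \eqref{exp} gives, in all cases,
$$h(x,x'')\ge s-\kappa^{-1}\log2.$$
Thus $d_G$ is Gromov hyperbolic. Again by \eqref{exp}, $h(x_i,x'_j)\to\infty$ if and only if $t_i,t'_j\to\infty$ and $d_0(p_i,p'_j)\to0$. This identifies the Gromov compactification of $d_G$ with $\overline D$. Both properties pass to $d_{(D,J)}$.

(2) Let $\varphi:D\to D'$ be a biholomorphism. It is an isometry, and $1+d_{(D,J)}(o,q)\asymp1+t(q)$, with a similar estimate in $D'$. Hence $\delta'(\varphi(q))\lesssim\delta(q)^\theta$ for some $\theta\in(0,1)$, where $\delta'$ refers to $D'$. By Theorem A and compactness, there is an integer $m'$ such that
$$\|d_q\varphi(v)\|\lesssim\delta'(\varphi(q))^{1/m'}K_{(D',J')}(\varphi(q),d_q\varphi(v))\lesssim\delta(q)^{\theta/m'-1}\|v\|.$$
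By the Hardy--Littlewood lemma, $\varphi$ is H\"older continuous up to the boundary. The same applies to $\varphi^{-1}$.
\end{proof}

\section{Estimates of the Kobayashi metric}

We now prove Theorem A. All points lie in a small neighborhood of $p_0$, which we identify with an open subset of $\R^{2n}$.

\subsection{Adapted coordinates}

Let $\sigma_x(z)$ be the image of $x$ under the time one flow of $zL$. The surface $\sigma_x$ lies in a level set of $\rho$. For $(z,y)\in\C\times\C^{n-1}$ small, put
$$\Phi_x(z,y):=\sigma_x(z)+\sum_{j=2}^ny_jL_j(x).$$
These maps define coordinates $(z,y)$ centered at $x$, with bounds uniform in $x$. The homogeneous term of degree $k$ in the Taylor series of $\lambda\circ\sigma_x$ is $(zL)^k\lambda(x)/k!$, and likewise for $\mu$. We set
$$\Theta_x(r):=r\max_{|z|\le r}\,(|\lambda|+|\mu|)(\sigma_x(z)).$$

\begin{lem}\label{coord}
Let $\gamma$ be a $\mathcal C^1$ path with coordinates $(z,y)$, and let $a,b,c$ be the components of $\dot\gamma$. Then
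$$|\dot z-a|\lesssim(|z|+|y|)\|\dot\gamma\|,\qquad
|\dot y|\lesssim|b|+|c|+\big(\Theta_x(|z|)+|y|\big)\|\dot\gamma\|.$$
\end{lem}

\begin{proof}
At the origin $\Phi_x^*(a,b,c)=(dz,dy)$, which gives the first inequality.

Let $\beta=\sigma_x^*(b,c)$. The images of rays under $\sigma_x$ are tangent to $\C L$, so $\beta$ annihilates the radial vector field. The homotopy formula of Poincar\'e's lemma gives
$$\max_{|z|\le r}|\beta|\lesssim r\max_{|z|\le r}|d\beta|.$$
Each partial derivative of $\sigma_x$ is a bounded complex multiple of $L$ plus $O(|\beta|)$. Since $d(b,c)(L,JL)=2i(\mu,\lambda)$, we get $|d\beta|\lesssim(|\lambda|+|\mu|)\circ\sigma_x+|\beta|$. For small $r$ the last term can be absorbed, so $|\beta(z)|\lesssim\Theta_x(|z|)$. Finally,
$$\Phi_x^*(b,c)=\beta+O(|y|)\,dz+\big(I+O(|z|+|y|)\big)\,dy,$$
where the error terms are real linear. Solving for $\dot y$ gives the second inequality.
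\end{proof}

\begin{lem}\label{type}
Either $\lambda_k(p_0)\ne0$ for some $k$ with $k+2\le m$, or $\mu_k(p_0)\ne0$ for some $k$ with $2k+4\le m$. Consequently, for $x$ near $p_0$ and $0<\delta\le1$,
\begin{equation}\label{taub}
\delta^{1/2}\lesssim\tau(x,\delta)\lesssim\delta^{1/m}.
\end{equation}
\end{lem}

\begin{proof}
The estimate \eqref{taub} follows from the first assertion by continuity. Suppose that the first assertion is false. Put $s=\lfloor m/2\rfloor+1\geq2$ and $\sigma=\sigma_{p_0}$. Then $\mu\circ\sigma=O(|z|^{s-2})$. The function $\lambda\circ\sigma$ is nonnegative, so its vanishing order is even or infinite. Hence $\lambda\circ\sigma=O(|z|^{2s-2})$, and $\Theta_{p_0}(r)=O(r^{s-1})$.

Take a $J$-holomorphic germ $u$ with $u(\zeta_1)=\sigma(\zeta_1)+O(|\zeta_1|^{2s+1})$ on the real axis. Then $u'(0)=L$, and $(b,c)=O(|\zeta_1|^{2s})$ on that axis. Let $g$ be a component of $(b,c)$. For $0\le j<2s$ we have
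\begin{equation}\label{boot}
g=O(|\zeta|^j)\ \text{ and }\ g_\bz=O(|\zeta|^j)\quad\Longrightarrow\quad g=O(|\zeta|^{j+1}).
\end{equation}
Indeed, the Taylor term of degree $j$ is then a multiple of $\zeta^j$, and it vanishes on the real axis.

Suppose that $(b,c)=O(|\zeta|^j)$ with $j\le s-1$. Lemma \ref{coord} and Gronwall's lemma, applied along rays, give $y\circ u=O(|\zeta|^{j+1})$. If $j\le s-2$, it follows that $\lambda\circ u$ and $\mu\circ u$ are $O(|\zeta|^j)$. Then \eqref{sys} and \eqref{boot} give $(b,c)=O(|\zeta|^{j+1})$. Starting from $j=0$, we obtain
$$(b,c)=O(|\zeta|^{s-1}),\qquad y\circ u=O(|\zeta|^s).$$
By \eqref{pos}, this implies $|\lambda\circ u|\lesssim|\zeta|^{2s-2}+|\rho\circ u|$.

Suppose now that $c=O(|\zeta|^j)$ with $j\le2s-2$. Then $\rho\circ u=O(|\zeta|^{j+1})$, and \eqref{sys} gives $c_\bz=O(|\zeta|^j)$. So $c=O(|\zeta|^{j+1})$ by \eqref{boot}. By induction $c=O(|\zeta|^{2s-1})$, whence $\rho\circ u=O(|\zeta|^{2s})$. As $2s>m$, this is a contradiction.
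\end{proof}

\subsection{Quantitative localization}

Let $|\rho(x)|\le\delta$ and $\tau=\tau(x,\delta)$. For $R\ge1$, define the box
$$Q_R(x,\delta):=\{\Phi_x(z,y):|z|\le R\tau,\ |y|\le R\delta^{1/2}\}\cap\{|\rho|\le R\delta\}.$$
Define also the polynomials in $w,\bar w$
$$P(w):=\sum_{k=0}^m\frac{\tau^{k+2}}{k!\,\delta}(wL)^k\lambda(x),\qquad
S(w):=\sum_{k=0}^m\frac{\tau^{k+2}}{k!\,\delta^{1/2}}(wL)^k\mu(x).$$
Multiplying \eqref{tau} by $\tau$, we see that
\begin{equation}\label{norm}
\|(P,S)\|\asymp1
\end{equation}
uniformly in $x$ and $\delta$, for any fixed norm on pairs of polynomials of degree at most $m$.

\begin{lem}\label{box}
For every $R\ge1$ there are $R',C_R\ge1$ such that the following statements hold when $\delta$ is small enough, depending on $R$.
\begin{enumerate}
\item On $Q_R(x,\delta)$ we have
$$\frac{\tau^2\lambda}{\delta}=P(z/\tau)+O_R(\tau),\qquad\frac{\tau^2\mu}{\delta^{1/2}}=S(z/\tau)+O_R(\tau).$$
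\item Let $\gamma$ be a path on $[0,1]$ which starts in $Q_R(x,\delta)$ and satisfies $|a|\le R\tau$, $|b|\le R\delta^{1/2}$ and $|c|\le R\delta$. Then $\gamma$ stays in $Q_{R'}(x,\delta)$, and $\dot z=a+O_R(\tau^2)$.
\item If $x'\in Q_R(x,\delta)$, then $\tau(x',\delta)\le C_R\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The constants in this proof may depend on $R$.

(1) For $y=0$ this is Taylor's formula, since $\tau^{m+3}/\delta\lesssim\tau^3$ by \eqref{taub}. In particular,
\begin{equation}\label{size}
|\lambda\circ\sigma_x|\lesssim\delta/\tau^2,\qquad|\mu\circ\sigma_x|\lesssim\delta^{1/2}/\tau^2\qquad\text{for }|z|\le R\tau.
\end{equation}
Passing from $\Phi_x(z,0)$ to $\Phi_x(z,y)$ changes $\mu$ by $O(\delta^{1/2})$. By \eqref{pos} and \eqref{size}, it changes $\lambda$ by $O(\delta/\tau)$. After rescaling, these errors are $O(\tau^2)$ and $O(\tau)$.

(2) We have $\|\dot\gamma\|\lesssim\tau$, so $|z|+|y|\lesssim\tau$ along $\gamma$. By \eqref{size} with a larger $R$, $\Theta_x(|z|)\lesssim\delta^{1/2}/\tau$. Lemma \ref{coord} gives $\dot z=a+O(\tau^2)$ and $|\dot y|\lesssim\delta^{1/2}+\tau|y|$. Thus $|y|\lesssim\delta^{1/2}$. Finally $|d\rho(\dot\gamma)|\le2|c|$, so $|\rho|\le3R\delta$.

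(3) Let $w_0=z(x')/\tau$ and $|w|\le1$. The path $t\mapsto\sigma_{x'}(t\tau w)$ has $a=\tau w$ and $b=c=0$. By (2) and (1),
$$\Big(\frac{\tau^2\lambda}{\delta},\frac{\tau^2\mu}{\delta^{1/2}}\Big)\big(\sigma_{x'}(\tau w)\big)=(P,S)(w_0+w)+O(\tau).$$
Since $|w_0|\le R$, \eqref{norm} shows that the maximum of the right side over $|w|\le1$ is bounded below. Expand the left side to order $m$ at $w=0$; the remainder is $O(\tau^3)$. It follows that one of the numbers $\tau^{k+2}\lambda_k(x')/\delta$ and $\tau^{k+2}\mu_k(x')/\delta^{1/2}$, $k\le m$, is bounded below. By \eqref{tau}, $\tau/\tau(x',\delta)\gtrsim1$.
\end{proof}

\begin{prop}\label{loc}
For every $T>0$ there is $R\ge1$ with the following property. Let $\gamma:[0,T]\to D$ be a $\mathcal C^1$ path near $p_0$ with $F(\gamma,\dot\gamma)\le1$, and put $q=\gamma(0)$. If $\delta(q)$ is small enough, depending on $T$, then $\gamma$ stays in $Q_R(q,\delta(q))$ and
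$$|a|\le R\tau(q),\qquad|b|\le R\delta(q)^{1/2},\qquad|c|\le R\delta(q).$$
\end{prop}

\begin{proof}
Since $|d\rho(\dot\gamma)|\le2|c|\le2\delta(\gamma)$, we have $\delta(\gamma(t))\le e^{2t}\delta(q)$. This gives the bounds on $b$ and $c$.

Let $R_1$ be the number $R'$ of Lemma \ref{box} for $R=1$. Put $A=2C_{R_1}$ and $t_0=1/(4A)$. Suppose that $\tau(\gamma)\le2A\tau(q)$ on an interval $[0,t]$ with $t\le t_0$. After reparametrization by $[0,1]$, this part of $\gamma$ satisfies the assumptions of Lemma \ref{box}(2) with $R=1$. So it lies in $Q_{R_1}(q,\delta(q))$. By \eqref{tau}, $\tau(x',\delta')\le2\tau(x',\delta)$ whenever $\delta'\le4\delta$. Hence Lemma \ref{box}(3) improves the assumed bound to $\tau(\gamma)\le A\tau(q)$.

By continuity, this last bound holds on $[0,t_0]$. Iterating, we get $\tau(\gamma(t))\le A^{1+t/t_0}\tau(q)$ on $[0,T]$, which bounds $a$. One more application of Lemma \ref{box}(2) gives the inclusion.
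\end{proof}

\subsection{Lower estimate}

Suppose that $K_{(D,J)}\gtrsim F$ fails in every neighborhood of $p_0$. Then there are $J$-holomorphic discs $u_j:\Delta\to D$ with $u_j(0)\to p_0$ and $F_j(0)\to\infty$, where $F_j:=F(u_j,u_j')$. By \eqref{H}, $\|u_j'(\zeta)\|$ is uniformly bounded as long as $|\zeta|\le1/2$ and $u_j(\zeta)$ lies in a fixed neighborhood of $p_0$. Put $r_j=F_j(0)^{-1/2}$. Then $u_j\to p_0$ uniformly on $\overline{\Delta_{r_j}}$.

Let $\zeta^j$ maximize $(r_j-|\zeta|)F_j(\zeta)$ on this closed disc, and set
$$R_j=\tfrac12(r_j-|\zeta^j|)F_j(\zeta^j),\qquad v_j(\zeta)=u_j\big(\zeta^j+\zeta/F_j(\zeta^j)\big).$$
Then $R_j\ge\frac12F_j(0)^{1/2}\to\infty$, and
\begin{equation}\label{normalized}
F(v_j(0),v_j'(0))=1,\qquad F(v_j,v_j')\le2\ \text{ on }\Delta_{R_j}.
\end{equation}

Let $\delta_j$, $\tau_j$, $P_j$, $S_j$ and the coordinate $z$ be those attached to the point $v_j(0)$ and to $\delta_j=\delta(v_j(0))$. With $(a,b,c)$ the components of $v_j'$, define
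$$\hat a_j=\frac a{\tau_j},\qquad\hat b_j=\frac b{\delta_j^{1/2}},\qquad\hat c_j=\frac c{\delta_j},\qquad\hat z_j=\frac{z\circ v_j}{\tau_j},\qquad\hat\rho_j=\frac{\rho\circ v_j}{\delta_j}.$$
Apply Proposition \ref{loc} along rays. On each fixed disc and for large $j$, these five functions are uniformly bounded, and $v_j$ takes its values in a box $Q_R(v_j(0),\delta_j)$ with $R$ independent of $j$. By \eqref{sys} and Lemmas \ref{coord} and \ref{box}(1), we have locally uniformly
\begin{align*}
(\hat a_j)_\bz&=O(\tau_j),& d\hat z_j&=\hat a_j\,d\zeta+O(\tau_j),\\
(\hat b_j)_\bz&=S_j(\hat z_j)|\hat a_j|^2+O(\tau_j),& d\hat\rho_j&=2\re(\hat c_j\,d\zeta),\\
(\hat c_j)_\bz&=P_j(\hat z_j)|\hat a_j|^2+|\hat b_j|^2+O(\tau_j).
\end{align*}

A bounded family of functions with bounded $\bz$-derivatives is locally equicontinuous, by the Cauchy--Green formula. After passing to a subsequence, the five functions therefore converge locally uniformly on $\C$, and $(P_j,S_j)\to(P,S)$. We have $(P,S)\ne0$ by \eqref{norm}, and $P\ge0$ by \eqref{pos} and Lemma \ref{box}(1). In the limit, $\hat z$ is entire with derivative $\hat a$, and in the sense of distributions
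$$\hat b_\bz=S(\hat z)|\hat a|^2,\qquad\hat\rho_\zeta=\hat c,\qquad\hat\rho_{\zeta\bz}=P(\hat z)|\hat a|^2+|\hat b|^2.$$

The function $\hat\rho$ is subharmonic and nonpositive on $\C$, so it is constant. Hence $\hat c=0$, $\hat b=0$ and $P(\hat z)|\hat a|^2=0$. The first equation then gives $S(\hat z)|\hat a|^2=0$. By \eqref{normalized}, $|\hat a(0)|=1$. So $\hat z$ is open near $0$, and both $P$ and $S$ vanish on an open set. This contradicts $(P,S)\ne0$ and proves the lower estimate in \eqref{main}.

\subsection{Upper estimate}

We construct a disc for which the holomorphic part of $f$ is a prescribed constant. Let $T$ be the Cauchy--Green operator on $\Delta$, normalized by subtracting a constant so that $Tg(0)=0$. It satisfies $(Tg)_\bz=g$. It is bounded on $L^\infty$, and from $\mathcal C^{k,1/2}(\overline\Delta)$ to $\mathcal C^{k+1,1/2}(\overline\Delta)$.

\begin{lem}\label{disc}
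For $q$ near $p_0$ and $f_0\in\C^n$ small, there is a $J$-holomorphic disc $u\in\mathcal C^{2,1/2}(\overline\Delta)$, depending continuously on $(q,f_0)$, such that
$$u(0)=q,\qquad f=f_0+T(f_\bz),\qquad\|u-q\|_{\mathcal C^{2,1/2}}\lesssim|f_0|.$$
\end{lem}

\begin{proof}
Put $\omega=(a,b,c)$ and $\Pi g=g-T(g_\bz)$. The operator $\Pi$ is a bounded projection of $\mathcal C^{1,1/2}(\overline\Delta,\C^n)$ onto its subspace $\mathcal O$ of holomorphic maps. Consider
$$\Psi(u)=\big(u(0),\ \omega(u_{\zeta_1})+i\omega(u_{\zeta_2}),\ \Pi(\omega(u_{\zeta_1}))\big).$$
It is a smooth map from a neighborhood of the constant $p_0$ in $\mathcal C^{2,1/2}(\overline\Delta,\R^{2n})$ to $\R^{2n}\times\mathcal C^{1,1/2}(\overline\Delta,\C^n)\times\mathcal O$. Its second component vanishes exactly when $u$ is $J$-holomorphic.

Identify $\R^{2n}$ with $\C^n$ by $\omega_{p_0}$. The differential of $\Psi$ at $p_0$ is
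$$X\mapsto\big(X(0),\,2X_\bz,\,\Pi X_{\zeta_1}\big).$$
It is clearly injective. It is also surjective: solve for the second component with $T$, then add a holomorphic map to adjust the other two. So $\Psi$ has a Lipschitz local inverse. Since $\Psi(q)=(q,0,0)$ for constant maps, $u=\Psi^{-1}(q,0,f_0)$ has the required properties.
\end{proof}

Let $\varepsilon>0$ be a small constant, to be fixed below. Let $q\in D$ be close to $p_0$, and write $\delta=\delta(q)$ and $\tau=\tau(q)$. Take $v$ with $F(q,v)\le\varepsilon$. For $0\le t\le1$, let $u_t$ be the disc of Lemma \ref{disc} with $f_0=t\,\omega(v)$. Then $u_t'(0)=tv$. By \eqref{taub}, $\|f\|_\infty\lesssim|f_0|\lesssim\varepsilon\tau$, so $\|a\|_\infty\le\tau$ if $\varepsilon$ is small. The function
$$\Sigma(t):=\frac{\|b\|_\infty}{\delta^{1/2}}+\frac{\|c\|_\infty}{\delta}$$
is continuous, and $\Sigma(0)=0$.

Suppose that $\Sigma(t)\le1$. Lemma \ref{box}(2), applied along radii, shows that $u_t$ lies in $Q_{R_1}(q,\delta)$, with $R_1$ as in the proof of Proposition \ref{loc}. By Lemma \ref{box}(1), $|\mu\circ u_t|\lesssim\delta^{1/2}/\tau^2$ and $|\lambda\circ u_t|\lesssim\delta/\tau^2$. Inserting \eqref{sys} into $f=f_0+T(f_\bz)$, we obtain successively
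\begin{align*}
\|b\|_\infty&\lesssim\varepsilon\delta^{1/2}+\varepsilon^2\delta^{1/2}+\varepsilon\tau\delta^{1/2}\lesssim\varepsilon\delta^{1/2},\\
\|c\|_\infty&\lesssim\varepsilon\delta+\varepsilon^2\delta+\|b\|_\infty^2+\varepsilon\tau\delta\lesssim\varepsilon\delta.
\end{align*}
The constants are independent of $\varepsilon$, $q$, $v$ and $t$. We may therefore fix $\varepsilon$ so that $\Sigma(t)\le1$ implies $\Sigma(t)\le1/4$. By continuity, $\Sigma(1)\le1/4$.

It follows that $|\rho\circ u_1-\rho(q)|\le2\|c\|_\infty\le\delta/2$ on $\Delta$. Thus $u_1(\Delta)\subset D$, and $K_{(D,J)}(q,v)\le1$. By homogeneity, $K_{(D,J)}\le F/\varepsilon$ near $p_0$. Together with the lower estimate and \eqref{taub}, this proves Theorem A. \qed

\section{A domain of finite type without peak functions}

A \emph{local plurisubharmonic peak function} at $p\in\partial D$ is a continuous function $\phi$ on $\overline D\cap\overline U$, where $U$ is a ball centered at $p$, with two properties. It is subharmonic along every $J$-holomorphic disc in $D\cap U$, and $\phi<\phi(p)=0$ away from $p$.

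\begin{proof}[Proof of Theorem C]
On $\R^6=\C^3$, put
$$\alpha=(\bar z_2+2|z_1|^2)\,dz_2+\tfrac12z_1\bar z_1^2\,dz_1.$$
The forms
$$a=dz_1,\qquad b=dz_2+\bar z_1\,dz_1,\qquad c=\tfrac12\,dz_3+i\im\alpha$$
define a real linear isomorphism of each tangent space onto $\C^3$. Let $J$ be the structure for which they are of type $(1,0)$, and let $L,L_2,L_3$ be the dual frame. Take $\rho=\re z_3$ and $D=\{\rho<0\}$. Since $2\re c=d\rho$, we have $c=\partial\rho$.

Along a $J$-holomorphic disc $u$, the functions $z_1$ and $z_2$ are holomorphic. Hence $b=z_2'+\bar z_1z_1'$ satisfies $b_\bz=|a|^2$. Writing $u^*\alpha=k\,d\zeta$, we get from \eqref{CR}
$$c_\bz=\re k_\bz=\re\big(|z_2'|^2+2z_1\overline{z_1'}z_2'+|z_1|^2|z_1'|^2\big)=|b|^2.$$
Thus $\Lev=4|b|^2$. So $D$ is pseudoconvex of corank one, and our frame is of the kind used in Section 1, with $\lambda\equiv0$ and $\mu\equiv1$.

Suppose that $\rho\circ u=O(|\zeta|^{4l+1})$ for an integer $l\ge1$. Then $c=O(|\zeta|^{4l})$ and $|b|^2=O(|\zeta|^{4l-1})$, so $b=O(|\zeta|^{2l})$. The equation $b_\bz=|a|^2$ gives $a=O(|\zeta|^l)$. Hence $u-u(0)$ vanishes to order greater than $l$. The type is therefore at most four, even if singular discs are allowed as in D'Angelo's definition. It equals four by Lemma \ref{type}.

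Suppose that $\phi$ is a peak function at $p$. Choose $\eta>0$ with $\phi\le-3\eta$ on $\overline D\cap\partial U$, and $q\in D\cap U$ with $\phi(q)>-\eta$. Then choose $\varepsilon,A>0$ with $\varepsilon|z_1|^2\le\eta$ on $\overline U$ and $A\rho(q)^2\ge3\eta$. The function
$$\psi=\phi+\varepsilon|z_1|^2-A(\rho-\rho(q))^2$$
satisfies $\psi(q)>-\eta$, while $\psi\le-2\eta$ on the boundary of $D\cap U$. So it attains its maximum at a point $x\in D\cap U$.

Take a disc with $u(0)=x$ and $u'(0)=L$. Since $b(0)=c(0)=0$, both the gradient and the Laplacian of $\rho\circ u$ vanish at $0$. The Laplacian of $(\psi-\phi)\circ u$ at $0$ is therefore $4\varepsilon>0$. Near $0$, the function $\psi\circ u$ is thus the sum of a subharmonic function and a strictly subharmonic one, so it cannot have a maximum at $0$. This is a contradiction.
\end{proof}

Theorem A nevertheless applies to the intersection of this half-space with a small ball centered at a boundary point. It shows that, near that point, the Kobayashi metric is comparable to $\delta^{-1/4}|a|+\delta^{-1/2}|b|+\delta^{-1}|c|$. The first term comes entirely from the bracket $\mu$.

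\end{document}
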